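\documentclass[twoside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MTF}{{\tt MTF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Definition}[theorem]{Definition}

\begin{document}

\title[The Move-to-Front Maxima Residual]
{The Residual Cost of Move-to-Front Maxima Finding in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{center}
{\sc Abstract}
\vspace{.3cm}
\end{center}

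\begin{small}
The move-to-front algorithm of Bentley, Clarkson, and Levine \cite{bcl} finds the maxima of $n$ points of $\R^d$ in a single pass. It stores the current maxima in a list, compares each arriving point with the entries in order, and promotes to the front the first entry that dominates the point. Let $C_n$ be the number of point comparisons when the points are random with independent coordinates. The inventors of the algorithm conjectured that $\E C_n = n + o(n)$ for each fixed~$d$. Golin \cite{golin} proved this for $d = 2$.

We prove the conjecture in every dimension. More precisely, the residual
\[
\rho_n := C_n - (n-1)
\]
is $o(n^{1 - 1/(d+2)^5})$, almost surely and in every $L^p$, and its mean is at least of order $n^{1-1/d}$. For $d = 2$ we lower Golin's exponent from $6/7$ to $2/3$. We condition on the points that enter the list, as Fill and Matterer \cite{fm} condition on the pivots of {\tt QuickVal}. This turns the list into a finite Markov chain, which we control through a measure of product form.
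\end{small}

\section{Introduction}\label{S:intro}

In this section we describe the algorithm and review earlier work. Our main result is Theorem~\ref{T:main}. A sharper bound for the plane is given in Theorem~\ref{T:plane}.

One point of $\R^d$ \emph{dominates} another if it is larger in every coordinate, and the \emph{maxima} of a finite set are its undominated members. Finding them is a classical problem \cite{klp}, known in the database literature as skyline computation \cite{bks}. Bentley, Clarkson, and Levine \cite{bcl} proposed the following algorithm, which we call \MTF. It reads the points, or \emph{keys}, one at a time and keeps a list of the maxima of the keys read so far. A new key is compared with the entries of the list, starting from the front. If an entry dominates the key, the scan stops, that entry is moved to the front, and the key is discarded. If no entry does, the entries dominated by the key are deleted and the key is appended to the list.

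The cost $C_n$ of \MTF\ is the number of comparisons between a key and a list entry made on the first $n$ keys. Every key after the first needs at least one comparison, so the \emph{residual}
\begin{equation}\label{eq:rho}
\rho_n := C_n - (n-1)
\end{equation}
is nonnegative. As in \cite{bcl}, we fix $d \geq 2$ and assume that the keys are independent and identically distributed (iid), with independent and continuously distributed coordinates.

The expected number of maxima is then $O(\log^{d-1} n)$ \cite{bkst}, which gives $\E C_n = O(n \log^{d-1} n)$. Bentley, Clarkson, and Levine exhibited a different algorithm that uses $dn + O(n^{1-1/d} \log^{1/d} n)$ scalar comparisons on average, and they showed that the leading term is optimal. Their experiments indicated that the much simpler \MTF\ does about as well. They conjectured that its expected running time is linear, with $\E C_n = n + o(n)$. Golin \cite{golin} proved this for $d = 2$, bounding the residual by $n^{6/7}$ times a power of $\log n$. To our knowledge the conjecture has remained open for all $d \geq 3$, and Golin's exponent has not been improved. Related scanning algorithms are studied in \cite{gsg} and \cite{cht}.

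The amortized analysis of move-to-front lists \cite{st} does not settle the question, because here a request can be met by any of several entries. For requests of this kind, moving the first suitable entry to the front has no constant competitive ratio \cite{fkksv}.

We prove that, for every $d \geq 2$,
\begin{equation}\label{eq:summary}
\E \rho_n = \Omega\big(n^{1-1/d}\big) \qquad\text{and}\qquad \E \rho_n = o\big(n^{1 - 1/(d+2)^5}\big),
\end{equation}
and that $\E \rho_n = O(n^{2/3} \log^{11} n)$ when $d = 2$. The upper bounds hold for all $L^p$-norms.

One step of our proof resembles the method that Fill and Matterer \cite{fm}, following Fill and Nakama \cite{fn}, use for the residual cost of the selection algorithm {\tt QuickVal}. They run the algorithm for all~$n$ on one sequence of keys and split the cost according to the pivots. Given what is known when a pivot arrives, the later keys are again iid. Each piece can therefore be estimated conditionally, and the estimates are added by Minkowski's inequality. For \MTF\ the pivots are the keys that enter the list. The conditional pieces are no longer sums of iid variables. They are additive functionals of a finite Markov chain that may be far from equilibrium, and most of our work goes into controlling this chain.

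The paper is organized as follows. Section~\ref{S:setup} fixes notation and reduces the problem to one about a list whose entries are frozen. Section~\ref{S:plane} treats the plane by a direct count. Section~\ref{S:weight} introduces a weight of product form and shows that the list is seldom within easy reach of a much heavier list (Lemma~\ref{L:local}). In Section~\ref{S:conv} we show that a list with a poor front entry always is, which proves the main theorem. Section~\ref{S:lower} contains the lower bound.

\begin{Remark}
None of our arguments uses the position at which a new maximum is inserted. All the results hold if it is placed at the front, or at any position determined by the keys read so far.
\end{Remark}

A small example shows the difficulty. Take keys uniform on the unit square and a list with three fixed entries,
\[
(1-\eta, 1-\eta), \qquad (1, 1-\delta), \qquad (1-\delta, 1),
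\]
and ignore the keys that none of them dominates. If $\eta \ll \delta \ll 1$, the first entry is by far the best. Yet if also $\delta \ll \eta^{2/3}$, it spends almost all of its time at the \emph{back} of the list (see Remark~\ref{R:stationary}). The other two entries take turns at the front and together shield it from nearly every key. So \MTF\ need not favor the best entry. With $\eta = n^{-1/2}$, this example also suggests the exponent $2/3$.

\section{Set-up}\label{S:setup}

\subsection{Keys and pivots}

Replace each coordinate $X$, with distribution function~$F$, by $1 - F(X)$. This reverses all inequalities and otherwise leaves the run of the algorithm unchanged. \emph{From now on}, therefore, the keys $U_1, U_2, \ldots$ are iid uniform on $(0,1)^d$, and $a$ dominates $x$ if $a_i < x_i$ for all~$i$. Good list entries are those near the origin. Let $\Fc_t$ be the $\sigma$-field generated by the first $t$ keys, and let $\Ec_t$ be the set of list entries after $t$ keys. It is an \emph{antichain}: none of its points dominates another.

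For a finite set $A$ of points, let
\[
u(A) := \Prob(\text{no point of $A$ dominates $U_1$}).
\]
This function decreases as $A$ grows, $u(\emptyset) = 1$, and
\begin{equation}\label{eq:single}
\max_i a_i \leq u(\{a\}) \leq \sum_i a_i.
\end{equation}

A key is a \emph{pivot} if no earlier key dominates it. Let $1 = \tau_1 < \tau_2 < \cdots$ be the arrival times of the pivots, and let $R_n$ be the number of pivots among the first $n$ keys. Every other key is \emph{served} by the first entry of the list that dominates it. A key is a \emph{miss} if the front entry does not dominate it. Only misses contribute to $\rho_n$, and each of them contributes at most $R_n$.

We use the following discrete form of Khas'minskii's lemma \cite{kh}.

\begin{lemma}\label{L:khas}
Let $\xi_1, \ldots, \xi_n$ be indicators adapted to a filtration $(\mathcal{G}_t)$, and let $N$ be their sum. Suppose that $\E[\sum_{t > s} \xi_t \mid \mathcal{G}_s] \leq B$ for $0 \leq s < n$. Then, for every integer $p \geq 1$,
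\[
\E \binom{N}{p} \leq B^p \qquad\text{and}\qquad \|N\|_p \leq p\,(1+B).
\]
\end{lemma}

\begin{proof}
Write $\binom{N}{p} = \sum_{t_1 < \cdots < t_p} \xi_{t_1} \cdots \xi_{t_p}$ and sum out $t_p, t_{p-1}, \ldots, t_1$ in turn, conditioning each time on the past. The second bound follows from $N^p \leq p^p [1 + \binom{N}{p}]$.
\end{proof}

Throughout, $n$ is large, constants may depend on $d$ and $p$, and
\[
\Lambda \equiv \Lambda_n := \lceil (\ln n)^{d+2} \rceil, \qquad n' := \lfloor n/2 \rfloor.
\]

\begin{Definition}\label{D:regular}
An antichain $\Ec$ is \emph{$n$-regular} if
\begin{enumerate}
\item[(i)] it has at most $\Lambda$ points;
\item[(ii)] one of its points has all coordinates at most $(\Lambda/n)^{1/d}$; and
\item[(iii)] $a_1 \cdots a_d \leq \Lambda/n$ for every $a \in \Ec$.
\end{enumerate}
\end{Definition}

\begin{lemma}\label{L:regular}
We have $\E R_n \leq (1 + \ln n)^d$. Let $G_n$ be the event that $R_n \leq \Lambda$ and that $\Ec_t$ is $n$-regular for all $n' \leq t \leq n$. Then $\Prob(G_n^c)$ tends to zero faster than any power of~$n$.
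\end{lemma}

\begin{proof}
Let $V = V_1 \cdots V_d$ be a product of independent uniform$(0,1)$ variables. Then
\[
\E R_n = \E \sum_{t=1}^n (1-V)^{t-1} \leq \E \min(n, 1/V) \leq \E \prod_{i=1}^d \frac{1}{\max(V_i, 1/n)} = (1 + \ln n)^d.
\]
A pivot arriving after time~$s$ is also a pivot of the sequence $U_{s+1}, U_{s+2}, \ldots$. So Lemma~\ref{L:khas} applies to $R_n$ with $B = (1 + \ln n)^d$. Taking $p = \lceil \ln n \rceil$ gives
\[
\Prob(R_n \geq \Lambda) \leq B^p \Big/ \binom{\Lambda}{p} \leq (pB/\Lambda)^p,
\]
and $pB/\Lambda \to 0$. This also takes care of~(i). Condition~(ii) holds for all $t \geq n'$ as soon as one of the first $n'$ keys falls in a certain cube of volume $\Lambda/n$, so it fails with probability at most $(1 - \Lambda/n)^{n'}$. If (iii) fails, then one of the first $n$ keys has coordinate product greater than $\Lambda/n$ and is dominated by none of the first $n'$ keys. This has probability at most $n (1 - \Lambda/n)^{n'-1}$.
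\end{proof}

\subsection{The frozen list}

Fix an antichain $\Ec$ with $K$ points. A \emph{list} is an ordering $\sigma = (\sigma(1), \ldots, \sigma(K))$ of $\Ec$, and its \emph{prefixes} are the sets
\[
A_j(\sigma) := \{\sigma(1), \ldots, \sigma(j)\}, \qquad 0 \leq j \leq K.
\]
Feed iid uniform keys to \MTF, starting from~$\sigma$, and kill the process at the first key that no entry dominates. We call the resulting Markov chain $(X_t)_{t \geq 0}$ the \emph{frozen list} and write $P$ for its substochastic transition matrix. From the state~$\sigma$, the entry $\sigma(k)$ is moved to the front with probability
\begin{equation}\label{eq:P}
u(A_{k-1}(\sigma)) - u(A_k(\sigma)), \qquad 1 \leq k \leq K.
\end{equation}
All functions of $X_t$ are taken to be zero once the chain has been killed.

Let $N_n(\sigma)$ be the number of misses among the first $n$ keys that come before the killing key. Define
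\[
\mu_n := \sup \E N_n(\sigma),
\]
where the supremum is over all orderings $\sigma$ of all $n$-regular antichains. The next result uses a pivot-by-pivot conditioning similar to that of \cite{fm}.

\begin{proposition}\label{P:transfer}
Suppose that $\mu_n = O(n^\gamma \Lambda^\kappa)$ for constants $\gamma > 0$ and $\kappa \geq 0$. Then $\|\rho_n\|_p = O(n^\gamma \Lambda^{\kappa+2})$ for every $1 \leq p < \infty$.
\end{proposition}

\begin{proof}
We may take $p$ to be an integer. By the Markov property and Lemma~\ref{L:khas},
\begin{equation}\label{eq:Np}
\|N_n(\sigma)\|_p \leq p\,(1 + \mu_n)
\end{equation}
for every ordering $\sigma$ of an $n$-regular antichain.

Consider the stopping time $s_k := \max(\tau_k, n')$. Let $M_k$ be the number of misses at times $t \leq n$ with $s_k < t < \tau_{k+1}$ if $\Ec_{s_k}$ is $n$-regular, and let $M_k := 0$ otherwise. Given $\Fc_{s_k}$, the keys after time $s_k$ are iid uniform. On the event $\{s_k < \tau_{k+1}\} \in \Fc_{s_k}$, the list therefore evolves as a frozen list until time $\tau_{k+1}$. Off this event $M_k = 0$. So \eqref{eq:Np}, applied conditionally, gives $\|M_k\|_p \leq p\,(1 + \mu_n)$.

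On $G_n$ there are at most $\Lambda$ pivots, and each miss costs at most $\Lambda$. Hence
\[
0 \leq \rho_n - \rho_{n'} \leq \Lambda \Big( \Lambda + \sum_{k=1}^{\Lambda} M_k \Big) + n^2\, \one(G_n^c).
\]
Minkowski's inequality and Lemma~\ref{L:regular} give $\|\rho_n - \rho_{n'}\|_p = O(\Lambda^2 (1 + \mu_n))$. Since $\gamma > 0$, summing over successive halvings of $n$ completes the proof.
\end{proof}

\section{The residual in the plane}\label{S:plane}

Before treating general $d$, we consider $d = 2$, where the misses can be counted directly.

\begin{theorem}\label{T:plane}
If $d = 2$, then $\|\rho_n\|_p = O(n^{2/3} \log^{11} n)$ for every $1 \leq p < \infty$.
\end{theorem}

By Proposition~\ref{P:transfer} it suffices to show that $\mu_n = O(n^{2/3} \Lambda^{2/3})$, because $\Lambda^{8/3} = O(\log^{11} n)$ when $d = 2$. Fix an $n$-regular antichain and an initial list, and consider the first $n$ steps of the frozen list. Put
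\[
\delta := (\Lambda^2/n)^{1/3}, \qquad \epsilon := \frac{\Lambda}{n\delta} = \frac{\delta^2}{\Lambda}.
\]
Our goal is $\E N_n(\sigma) = O(\delta n)$.

Call an entry $a$ \emph{left} if $a_2 > \delta$, \emph{right} if $a_1 > \delta$, and \emph{central} otherwise. By Definition~\ref{D:regular}(iii), a left entry has $a_1 < \epsilon$ and a right entry has $a_2 < \epsilon$. In particular, no entry is both left and right. At any moment, let $\ell$ be the first left entry of the list and $r$ the first right entry, if they exist. Call a key \emph{thin} if one of its coordinates is less than~$\epsilon$. Call it \emph{exceptional} if it is thin, or is served by a left entry other than $\ell$, or is served by a right entry other than~$r$.

\begin{lemma}\label{L:exceptional}
The expected number of exceptional keys is $O(\delta^2 n)$.
\end{lemma}

\begin{proof}
Suppose that a key $x$ is not thin and is served by a left entry $a \neq \ell$. Then $\ell$ does not dominate $x$, although $\ell_1 < \epsilon \leq x_1$. Thus $a_2 < x_2 \leq \ell_2$, and the step strictly decreases $\ell_2$. Symmetrically, a key that is not thin and is served by a right entry other than $r$ strictly decreases $r_1$. Keys that are not exceptional change neither $\ell$ nor~$r$. So any stretch without thin keys contains at most $\Lambda$ exceptional keys. The expected number of thin keys is at most $2\epsilon n$. The expected number of exceptional keys is therefore at most $(\Lambda + 1)(1 + 2\epsilon n) = O(\delta^2 n)$.
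\end{proof}

Call a miss a \emph{swap} if it is not exceptional and neither the front entry nor the serving entry is central. In a swap, one of $\ell$ and $r$ is at the front and is displaced by the other.

\begin{lemma}\label{L:swaps}
The expected number of swaps is $O(\delta n)$.
\end{lemma}

\begin{proof}
A \emph{run} is a maximal block of swaps that are consecutive in the sequence of misses. We bound first the length of a run and then the number of runs.

After a swap, the first two entries are $\ell$ and $r$, say in this order. The next key that $\ell$ does not dominate is uniform on a set of area $u(\{\ell\}) \leq 2\ell_2$. This set contains the rectangle $(0, r_1) \times (0, \ell_2)$, whose points are dominated by neither $\ell$ nor~$r$. So the next miss ends the run with conditional probability at least $r_1/2 > \delta/2$. Given the past up to its first swap, a run thus has expected length at most $2/\delta$.

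The miss preceding a run, if there is one, is not a swap and leaves a non-central entry at the front. So it is exceptional, or it takes place while a central entry is at the front. Consider a step at which the front entry $z$ is central. If the key $x$ is served by a left entry $a$, then $x_2 > a_2 > z_2$, and hence $x_1 \leq z_1$. This has probability at most $z_1$. The list now begins with $a, z$, and the next miss $y$ is uniform on a set of area $u(\{a\}) > \delta$. For $y$ to be a swap, it must get past $z$ and be served by $r$. Then $y_1 > r_1 > z_1$, and hence $y_2 \leq z_2$. This has conditional probability at most $z_2/\delta$.

Adding the symmetric case, we see that a given step is a miss from a central front, directly followed by a run, with probability at most $2 z_1 z_2/\delta \leq 2\epsilon$. By Lemma~\ref{L:exceptional}, the expected number of runs is at most $1 + O(\delta^2 n) + 2\epsilon n = O(\delta^2 n)$. Multiplying by $2/\delta$ gives the result.
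\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
By \eqref{eq:single}, the expected number of misses from a central front is at most $2\delta n$. A miss that is served by a central entry is either the last miss or is followed by a miss from a central front. So the expected number of these is at most $2\delta n + 1$. Every other miss is exceptional or a swap. Lemmas \ref{L:exceptional} and~\ref{L:swaps} now give $\mu_n = O(\delta n) = O(n^{2/3} \Lambda^{2/3})$.
\end{proof}

\section{A product weight and local equilibrium for the frozen list}\label{S:weight}

The argument of Section~\ref{S:plane} depends on the left entries being, in effect, totally ordered. Nothing of this kind holds for $d \geq 3$. In this section we develop a substitute that uses no geometry.

Fix an antichain with $K \leq n$ points. Define
\begin{equation}\label{eq:w}
\bar u(A) := \frac{n\,u(A) + 1}{n+1}, \qquad w(\sigma) := \prod_{j=1}^{K} \frac{1}{\bar u(A_j(\sigma))}.
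\end{equation}
We call $w(\sigma)$ the \emph{weight} of~$\sigma$. Note that $u \leq \bar u \leq 1$ and $1 \leq w \leq (n+1)^K$. We regard $w$ as a row vector.

\begin{lemma}\label{L:product}
We have $wP \leq (1 + \frac1n)\, w$ componentwise.
\end{lemma}

\begin{proof}
Fix a list $\sigma$. Its possible predecessors are $\sigma$ itself and the lists
\[
\sigma^{(k)} := (\sigma(2), \ldots, \sigma(k), \sigma(1), \sigma(k+1), \ldots, \sigma(K)), \qquad 2 \leq k \leq K.
\]
Put $\alpha_k := \bar u(\{\sigma(1), \ldots, \sigma(k)\})$ and $\beta_k := \bar u(\{\sigma(2), \ldots, \sigma(k)\})$. By \eqref{eq:P} and \eqref{eq:w},
\[
P(\sigma^{(k)}, \sigma) = \Big(1 + \frac1n\Big) (\beta_k - \alpha_k), \qquad
\frac{w(\sigma^{(k)})}{w(\sigma)} = \frac{\alpha_1 \cdots \alpha_{k-1}}{\beta_2 \cdots \beta_k}.
\]
Let $\gamma_k := \alpha_1 \cdots \alpha_k / (\beta_2 \cdots \beta_k)$, so that $\gamma_1 = \alpha_1$. The product of the two displayed quantities is $(1 + \frac1n)(\gamma_{k-1} - \gamma_k)$. The sum over $k$ telescopes and is at most
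\[
\Big(1 + \frac1n\Big) \alpha_1 = u(A_1(\sigma)) + \frac1n.
\]
It remains to add $P(\sigma, \sigma) = 1 - u(A_1(\sigma))$.
\end{proof}

\begin{Remark}\label{R:stationary}
Suppose that keys dominated by no entry are ignored and do not kill the chain. The same computation then shows that
\[
\prod_{j=1}^{K-1} \frac{1}{u(A_j(\sigma)) - u(\Ec)}
\]
is a stationary measure. When each request can be met by just one entry, this is Hendricks's formula \cite{hendricks} for the move-to-front rule. Similar products are familiar from first-come, first-served matching \cite{aw}. In the example of Section~\ref{S:intro}, a list has stationary weight of order $\eta^{-2}$, $(\delta\eta)^{-1}$, or $\delta^{-3}$ according as the best entry is first, second, or last.
\end{Remark}

We cannot assume that the frozen list comes near stationarity before the next pivot arrives. What we prove instead is a form of local equilibrium, valid from every initial state. For $m \geq 1$ define the \emph{$m$-step gain} of a list by
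\begin{equation}\label{eq:gain}
g_m(\sigma) := \max_{\sigma'}\, \min \Big\{ \frac{w(\sigma')}{w(\sigma)},\ n\,P^m(\sigma, \sigma') \Big\}.
\end{equation}
The gain is large when a much heavier list can be reached in $m$ steps with probability much greater than $1/n$. The following lemma says that this is seldom the case. Its proof is in the spirit of the entropy method of Guo, Papanicolaou, and Varadhan \cite{gpv}.

\begin{lemma}\label{L:local}
For every initial list and every $m \geq 1$,
\[
\sum_{t=0}^{n-1} \E\, g_m(X_t) \leq m n \big[ 1 + m + 2K^m + (2K+1) \ln(n+1) \big].
\]
\end{lemma}

\begin{proof}
Write $Q := P^m$. For each $\sigma$, let $\Gamma\sigma$ be a list attaining the maximum in \eqref{eq:gain}, and put
\[
\phi(\sigma) := \frac{g_m(\sigma)}{n\,Q(\sigma, \Gamma\sigma)} \in [0,1],
\]
with $0/0 := 0$. Fix a residue $s \in \{0, \ldots, m-1\}$ and define
\[
Z := \sum_{t < n,\ t \equiv s \ (\mathrm{mod}\ m)} \phi(X_t)\, \one(X_{t+m} = \Gamma X_t).
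\]
By the Markov property, $n\,\E Z$ is the sum of $\E g_m(X_t)$ over the same values of~$t$. It therefore suffices to bound $\E Z$ by the bracket in the statement.

Consider the tilted matrix
\[
\widetilde Q(\sigma, \sigma') := Q(\sigma, \sigma') \exp\big[ \phi(\sigma)\, \one(\sigma' = \Gamma\sigma) \big].
\]
We have $e^\phi - 1 \leq 2\phi$, and by \eqref{eq:gain},
\[
w(\sigma)\, Q(\sigma, \Gamma\sigma)\, \phi(\sigma) = \frac{w(\sigma)\, g_m(\sigma)}{n} \leq \frac{w(\Gamma\sigma)}{n}.
\]
Each list has at most $K$ predecessors under $P$, and so at most $K^m$ under~$Q$. Together with Lemma~\ref{L:product}, these facts give
\begin{equation}\label{eq:tilt}
w \widetilde Q \leq \Big[ \Big(1 + \frac1n\Big)^m + \frac{2K^m}{n} \Big] w \leq e^{(m + 2K^m)/n}\, w.
\end{equation}

Let $\nu$ be the subprobability law of $X_s$. Then $\nu \leq w$, since $w \geq 1$. If the chain is killed by time $s$, then $Z = 0$. Otherwise, let $J \leq n$ be the number of the $m$-step transitions in the definition of $Z$ that the chain survives. Only those transitions contribute to $Z$. So by \eqref{eq:tilt}, for $0 \leq j \leq n$,
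\[
\E[e^Z;\, J = j] \leq \sum_{\sigma} (\nu \widetilde Q^j)(\sigma) \leq e^{m + 2K^m} \sum_\sigma w(\sigma) \leq e^{m + 2K^m} K!\, (n+1)^K.
\]
Since $K! \leq (n+1)^K$, summing over $j$ yields
\[
\E e^Z \leq 1 + e^{m + 2K^m} (n+1)^{2K+1}.
\]
Jensen's inequality completes the proof.
\end{proof}

\section{Convergence}\label{S:conv}

We now prove our main result: in every dimension the cost per key converges to~$1$ at a polynomial rate.

\begin{theorem}\label{T:main}
Let $d \geq 2$. Then
\[
\frac{\rho_n}{n^{1 - 1/(d+2)^5}} \longrightarrow 0
\]
almost surely and in $L^p$ for every $1 \leq p < \infty$.
\end{theorem}

A comparison of two points takes at most $d$ scalar comparisons, and the work of updating the list is at most proportional to the number of comparisons. So the conjecture of \cite{bcl} follows.

\begin{corollary}\label{C:bcl}
For every fixed $d \geq 2$, the algorithm \MTF\ runs in linear expected time. On average it makes $n + o(n)$ point comparisons and at most $dn + o(n)$ scalar comparisons.
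\end{corollary}

The proof of Theorem~\ref{T:main} combines Lemma~\ref{L:local} with the following deterministic statement. Put
\[
c := \frac{2}{(d+2)^5}, \qquad \theta := \frac{1}{(d+2)^2}, \qquad g := \max_{1 \leq m \leq d} g_m.
\]

\begin{proposition}\label{P:dichotomy}
For all sufficiently large $n$, every ordering $\sigma$ of an $n$-regular antichain satisfies
\[
u(A_1(\sigma)) \leq n^{-c} \qquad\text{or}\qquad g(\sigma) \geq n^c.
\]
\end{proposition}

We prove the proposition in two stages. Suppose that both inequalities fail. First we show that the leading $d+1$ entries are poor even when taken together, because otherwise a rearrangement of them would have a large gain (Lemmas \ref{L:rearrange} and~\ref{L:growth}). Then we show that moving a very good entry past all of them has a large gain.

It is convenient to work with exponents. Define
\[
h(A) := -\log_n \bar u(A), \qquad h_j := h(A_j(\sigma)), \qquad H_k := h_1 + \cdots + h_k,
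\]
so that $\log_n w(\sigma) = H_K$. The function $h$ is nonnegative and increasing, and $h(\emptyset) = 0$. In this section, $o(1)$ denotes a quantity that tends to $0$ as $n \to \infty$, uniformly over $n$-regular antichains and their orderings.

\begin{lemma}\label{L:subadd}
For all finite sets $A$ and $B$ we have $h(A \cup B) \leq h(A) + h(B)$.
\end{lemma}

\begin{proof}
Harris's inequality \cite{harris} states that two decreasing events are nonnegatively correlated under a product measure. The event that no point of $A$ dominates $U_1$ is decreasing in $U_1$. Hence $u(A \cup B) \geq u(A)\,u(B)$. With $\lambda := 1/(n+1)$ we have $\bar u = \lambda + (1-\lambda) u$, and so
\[
\bar u(A \cup B) - \bar u(A)\, \bar u(B) \geq \lambda (1-\lambda)\, [1 - u(A)]\, [1 - u(B)] \geq 0. \qedhere
\]
\end{proof}

\begin{lemma}\label{L:rearrange}
Suppose that $g(\sigma) < n^c$ and $2 \leq k \leq \min(d+1, K)$. Let $B$ be a subset of $A_k(\sigma)$ with $b$ points, where $1 \leq b \leq \lceil k/2 \rceil$. Then
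\[
(k-b) \min\{h(B), \theta\} \leq c + H_{k-1} + o(1).
\]
\end{lemma}

\begin{proof}
The idea is to bring the points of $B$, or substitutes that are nearly as good, to the front. Let $\eta := n^{-\theta}$, and let $B'$ be the set of $a \in B$ with $\prod_i (1 - a_i) \geq \eta$. Each of the other points of $B$ dominates a set of volume less than~$\eta$. If $B'$ is empty, then $h(B) = o(1)$ and there is nothing to prove. So let $m := |B'| \geq 1$, and note that $m \leq b \leq (d+2)/2 \leq d$.

For $a \in B'$ consider the box
\[
T_a := \prod_{i=1}^d \big( a_i,\ a_i + \eta (1 - a_i) \big),
\]
which has volume at least $\eta^{d+1}$. Every key in $T_a$ is dominated by $a$. Whatever the current list, such a key is therefore served by $a$ or by an entry ahead of~$a$. The serving entry $a'$ satisfies $a'_i < a_i + \eta$ for all~$i$. Hence the set of points dominated by $a$ but not by $a'$ has volume at most $d\eta$.

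Start from $\sigma$, and suppose that the next $m$ keys fall in the boxes $T_a$, $a \in B'$, one in each, in a fixed order. This has probability at least
\[
\eta^{(d+1)m} \geq n^{-1/2}.
\]
All the serving entries belong to $A_k(\sigma)$, so these keys only permute the first $k$ entries. Thus one of the resulting lists $\sigma'$ has $P^m(\sigma, \sigma') \geq n^{-1/2}/k!$. Since $g_m(\sigma) < n^c$ and $c < 1/2$, it follows for large $n$ that
\begin{equation}\label{eq:ratio}
\log_n \frac{w(\sigma')}{w(\sigma)} < c.
\end{equation}

The serving entries are among the first $b$ entries of $\sigma'$. For $j \geq b$ we therefore have $u(A_j(\sigma')) \leq u(B) + b d \eta$, and so
\[
h(A_j(\sigma')) \geq \min\{h(B), \theta\} - o(1).
\]
The prefixes of $\sigma$ and $\sigma'$ of length $k$ or more coincide. Consequently
\[
\log_n \frac{w(\sigma')}{w(\sigma)} = \sum_{j=1}^{k-1} h(A_j(\sigma')) - H_{k-1} \geq (k-b) \min\{h(B), \theta\} - H_{k-1} - o(1).
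\]
Comparison with \eqref{eq:ratio} gives the result.
\end{proof}

\begin{lemma}\label{L:growth}
Suppose that $h_1 \leq c$ and $g(\sigma) < n^c$. If $n$ is large, then $h_k < \theta$ for all $k \leq \min(d+1, K)$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that
\begin{equation}\label{eq:induct}
h_k \leq 2c \binom{k+2}{3} + o(1), \qquad c + H_k \leq 2c \binom{k+3}{4} + o(1).
\end{equation}
This suffices, because for $k \leq d+1$,
\begin{equation}\label{eq:slack}
2c \binom{k+2}{3} \leq \frac{c\,(d+1)(d+2)(d+3)}{3} \leq \frac{2}{3}\, \theta.
\end{equation}

The case $k = 1$ is the hypothesis $h_1 \leq c$. For $k \geq 2$, split $A_k(\sigma)$ into sets $B_1$ and $B_2$ of sizes $\lfloor k/2 \rfloor$ and $\lceil k/2 \rceil$. By Lemmas \ref{L:subadd} and~\ref{L:rearrange},
\begin{align*}
\min\{h_k, \theta\} &\leq \min\{h(B_1), \theta\} + \min\{h(B_2), \theta\} \\
&\leq \Big( \frac{1}{\lceil k/2 \rceil} + \frac{1}{\lfloor k/2 \rfloor} \Big) (c + H_{k-1}) + o(1) \\
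&\leq \frac{4}{k-1} \cdot 2c \binom{k+2}{4} + o(1) = 2c \binom{k+2}{3} + o(1).
\end{align*}
By \eqref{eq:slack}, the minimum on the left equals $h_k$ when $n$ is large. This proves the first bound in \eqref{eq:induct}. The second follows from $\binom{k+2}{4} + \binom{k+2}{3} = \binom{k+3}{4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dichotomy}]
Suppose that $u(A_1(\sigma)) > n^{-c}$ and $g(\sigma) < n^c$. Then $h_1 \leq c$, so Lemma~\ref{L:growth} applies. Put $\zeta := (1 - 2c)/d$ and $\delta := n^{-\zeta}$. We record that
\begin{equation}\label{eq:zeta}
\zeta - d\theta = \frac{4d+4}{d}\, \theta - \frac{2c}{d} > 4\theta - c > 2c.
\end{equation}

For large $n$, Definition~\ref{D:regular}(ii) provides an entry with all coordinates less than $\delta/2$. So every key in the cube $(\delta/2, \delta)^d$ is served. The list has at most $\Lambda$ entries. Hence some entry $z = \sigma(k+1)$, with $k \geq 0$, serves a part of this cube of volume at least
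\[
q := \frac{(\delta/2)^d}{\Lambda} = n^{-d\zeta - o(1)} = n^{-1 + 2c - o(1)}.
\]
All coordinates of $z$ are less than $\delta$, and the keys served by $z$ are not dominated by $A_k(\sigma)$. By \eqref{eq:single} we conclude that
\begin{equation}\label{eq:z}
h(\{z\}) \geq \zeta - o(1), \qquad h_k \leq d\zeta + o(1).
\end{equation}
Since $h_{k+1} \geq h(\{z\})$ and $\zeta > \theta$, Lemma~\ref{L:growth} forces $k \geq d+1$.

Let $\sigma'$ be obtained from $\sigma$ by moving $z$ to the front. Then
\begin{equation}\label{eq:reach}
n\,P(\sigma, \sigma') \geq nq = n^{2c - o(1)}.
\end{equation}
The first $k$ nonempty prefixes of $\sigma'$ are the sets $A_j(\sigma) \cup \{z\}$ with $0 \leq j < k$, and the longer ones are those of~$\sigma$. Thus
\[
\log_n \frac{w(\sigma')}{w(\sigma)} = \sum_{j=0}^{k-1} \big[ h(A_j(\sigma) \cup \{z\}) - h_j \big] - h_k.
\]
Every term of the sum is nonnegative. Keep only the terms with $0 \leq j \leq d$, and recall that $h_0 = 0$. By \eqref{eq:z} and Lemma~\ref{L:growth},
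\[
\log_n \frac{w(\sigma')}{w(\sigma)} \geq (d+1)\zeta - d\theta - d\zeta - o(1) = \zeta - d\theta - o(1).
\]
Together with \eqref{eq:zeta} and \eqref{eq:reach}, this gives $g_1(\sigma) \geq n^{2c - o(1)}$. For large $n$ that contradicts $g(\sigma) < n^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:dichotomy}, every ordering $\sigma$ of an $n$-regular antichain satisfies
\[
u(A_1(\sigma)) \leq n^{-c}\, [1 + g(\sigma)].
\]
Given $X_t$, the next key is a miss with probability $u(A_1(X_t))$. So by Lemma~\ref{L:local} with $K \leq \Lambda$,
\[
\E N_n(\sigma) \leq \sum_{t=0}^{n-1} \E\, u(A_1(X_t)) \leq n^{1-c} + n^{-c} \sum_{m=1}^d \sum_{t=0}^{n-1} \E\, g_m(X_t) = O(n^{1-c} \Lambda^d),
\]
uniformly in the initial list. Proposition~\ref{P:transfer} now gives
\[
\|\rho_n\|_p = O(n^{1-c} \Lambda^{d+2})
\]
for every $p$. The normalization in the theorem is $n^{1 - c/2}$, so the normalized residual has $L^p$-norm $O(n^{-c/3})$. This proves convergence in $L^p$. Almost sure convergence follows from Markov's inequality with $p > 3/c$ and the Borel--Cantelli lemma.
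\end{proof}

\section{A lower bound for the residual}\label{S:lower}

The saving in the exponent in Theorem~\ref{T:main} must tend to zero as the dimension grows. The next result shows this and completes the proof of \eqref{eq:summary}.

\begin{proposition}\label{P:lower}
For every $d \geq 2$ we have $\E \rho_n = \Omega(n^{1-1/d})$.
\end{proposition}

\begin{proof}
With probability at least $1/2$, none of the first $t-1$ keys lies in the cube $(0, (2t)^{-1/d})^d$. On this event, \eqref{eq:single} shows that the $t$th key is a miss with conditional probability at least $(2t)^{-1/d}$. A miss that is not a pivot costs at least two comparisons. Hence, by Lemma~\ref{L:regular},
\[
\E \rho_n \geq \frac12 \sum_{t=2}^n (2t)^{-1/d} - (1 + \ln n)^d. \qedhere
\]
\end{proof}

\begin{Remark}
We have not determined the exact order of the residual. The best possible saving in the exponent lies between $(d+2)^{-5}$ and $1/d$, and in the plane between $1/3$ and $1/2$. Our upper bounds hold for every ordering of every $n$-regular antichain. To close the gap, one would presumably need to know which orderings the algorithm actually produces as old pivots are replaced by new ones.
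\end{Remark}

\end{document}
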